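# A short algebraic proof of the formula for the Bernstein–Sato polynomial of generic minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zuo recently determined the Bernstein–Sato polynomial of the ideal of $r\times r$ minors of a generic matrix. We give a short algebraic proof of the full formula, including the existence of all roots and the case of maximal minors. Nonintegral roots are simple because a rational algebraic integer is an integer. The integral multiplicities are inherited from a single $r\times r$ determinant.

## 1. Introduction

Let $1\le r\le m\le n$, and let $X=(x_{ij})$ be a generic $m\times n$ matrix. Write $I_p\subset S=\mathbb C[x_{ij}]$ for the ideal of $p$-minors. The empty minor is $1$, so $I_0=S$. Let $b(s)$ be the unshifted Bernstein–Sato polynomial of $I=I_r$ in the sense of [BMS]. For $\rho\in\mathbb C$, put

$$J(\rho)=\Big\{(p,u)\in\mathbb Z_{\ge0}^2:\ p+u<r,\ \ \rho=\frac{(m-p)(n-p)+u}{r-p}\Big\},$$

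and let $\mathcal R=\{\rho: J(\rho)\neq\emptyset\}$.

**Theorem** ([CZ, Theorem A]). *If $r<m$, then*

$$b(s)=\prod_{p=0}^{r-1}\Big(s+\Big\lceil\frac{(m-p)(n-p)}{r-p}\Big\rceil\Big)\prod_{\rho\in\mathcal R\setminus\mathbb Z}(s+\rho).$$

*Equivalently, the set of roots is $-\mathcal R$, an integral root $-\rho$ has multiplicity $|J(\rho)|$, and all other roots are simple. If $r=m$, then $b(s)=\prod_{p=0}^{m-1}(s+n-p)$.*

**Previous work.** The case $r=m$ is due to Lőrincz, Raicu, Walther and Weyman [LRWW]. The only proof of the general case that I know is that of Chen and Zuo [CZ]. It quotes [LRWW] for maximal minors, and it takes the existence of the roots from an earlier analytic theorem of Chen and Zuo (see [CZ, Theorem 6.1]).

**What is new.** The contribution of this paper is the proof. Each of the four main steps of [CZ] is replaced by a more elementary argument.

| Step | In [CZ] | Here |
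|---|---|---|
| Upper bound | Schur decomposition of $I^v$, Fourier transform, a Capelli identity proved by symbol calculus | One first-order identity (§3) |
| Existence of the roots | Quoted analytic theorem | A degree count (§4) |
| Nonintegral roots are simple | Capelli eigenvalues, central characters, the Bernstein–Gelfand tensor theorem | Integrality over $\mathbb Z$ (§5) |
| Integral multiplicities | Singular-value integration, meromorphic continuation, evaluation of an $r$-fold residue | Reduction to Cayley's identity (§6) |

From [CZ] I keep the operators $F_{ij}$, their relations (Lemma 3), the descent leading to the upper bound, and the idea of determining the integral multiplicities from their sum. Everything needed about these is proved here.

Apart from textbook algebra, the proof uses two facts.

* The Bernstein–Sato polynomial of an ideal on a smooth affine variety is independent of the generators, and is unchanged by taking a product with a smooth variety [BMS, Theorems 2.5 and 5].
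* Cayley's identity [CSS, (1.1)]: for a generic $r\times r$ matrix, $\det(\partial)\det^{k+1}=(k+1)\cdots(k+r)\det^k$.

## 2. Setup

Let $D$ be the Weyl algebra in the $x_{ij}$, with derivatives $\partial_{ij}$, and let $E=\sum x_{ij}\partial_{ij}$. Introduce a variable $y_f$ for each $r$-minor $f$, and set

$$g=\sum_f y_f f,\qquad M=S[y]\,e^g,\qquad s=\sum_f y_f\partial_{y_f}.$$

The operator $s$ commutes with $D$. Let $U$ be the set of elements $Pe^g$, where $P$ is a polynomial differential operator in $x,y$ that lowers the $y$-degree by one. Since $\partial_{y_f}e^g=fe^g$,

$$U=\sum_{v\ge0}D\,I^{v+1}\,\mathbb C[y]_v\,e^g,$$

where $\mathbb C[y]_v$ denotes the forms of degree $v$. This is a $D[s]$-submodule of $M$. Let $\delta$ be the class of $e^g$ in $Q=M/U$. Then

$$b(s)\text{ is the monic generator of }\{q\in\mathbb C[s]: q(s)\delta=0\}.$$

This is the definition in [BMS, §2.4], with their $t_f$ and $\partial_{t_f}$ written as $\partial_{y_f}$ and $-y_f$.

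Grade $D$, $M$ and $Q$ by $\deg x_{ij}=1$, $\deg\partial_{ij}=-1$, $\deg y_f=-r$ and $\deg e^g=0$. Then $s$ has degree $0$, and

$$Ew=(rs+u)w\quad\text{whenever }\deg w=u. \tag{1}$$

Let $b'(s)$ be the Bernstein–Sato polynomial for the triple $(m-1,n-1,r-1)$, with $b'=1$ if $r=1$. The following localization is standard; compare [LRWW, §2].

**Lemma 1.** *The polynomial $b'$ divides $b$, and $b'(s)\delta$ is killed by a power of $I_1=(x_{ij})$.*

*Proof.* Row and column operations identify the open set $x_{ij}\ne0$ with $\mathbb C^*\times\mathbb C^{m+n-2}\times\mathrm{Mat}_{m-1,n-1}$. They identify $I$ with the ideal of $(r-1)$-minors of the last factor. So, for every $i,j$, the polynomial $b'$ generates the annihilator in $\mathbb C[s]$ of the image of $\delta$ in $Q[x_{ij}^{-1}]$. Both claims follow. ∎

## 3. The upper bound

We need one classical fact about minors [DEP], and include its short proof.

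**Lemma 2.** *A product of $v$ minors whose sizes add up to $rv$ lies in $I^v$.*

*Proof.* Let $p<q$. The space $\bigwedge^{p+q}(V\otimes\mathbb C^2)$ is an $\mathfrak{sl}_2$-module, naturally in the finite-dimensional space $V$. Its subspace of weight $p-q$ is $\bigwedge^pV\otimes\bigwedge^qV$. The lowering operator maps onto every negative weight space, so there is a natural surjection

$$\textstyle\bigwedge^{p+1}V\otimes\bigwedge^{q-1}V\longrightarrow\bigwedge^pV\otimes\bigwedge^qV.$$

Hence the entries of the matrix $\bigwedge^pX\otimes\bigwedge^qX$ are linear combinations of those of $\bigwedge^{p+1}X\otimes\bigwedge^{q-1}X$. Thus $I_pI_q\subset I_{p+1}I_{q-1}$. Apply this repeatedly to factors of sizes $p<r<q$, until all sizes equal $r$. ∎

Following [CZ], define operators of degree $1$ by

$$R_{ij}=\sum_{k,l}x_{kj}x_{il}\,\partial_{kl},\qquad F_{ij}=R_{ij}-s\,x_{ij}.$$

We write $F^u$ for an arbitrary product of $u$ of the $F_{ij}$.

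For a $p$-minor $\Delta$, put $\Delta_{ij}=\partial\Delta/\partial x_{ij}$. Let $\Delta^{ij}$ be the determinant obtained by appending row $i$ and column $j$ to $\Delta$. It is zero if a row or column is repeated, and is a $(p+1)$-minor up to sign otherwise. Expansion along the last row and column gives

$$\Delta^{ij}=x_{ij}\Delta-\sum_{k,l}x_{kj}x_{il}\Delta_{kl}=x_{ij}\Delta-R_{ij}(\Delta). \tag{2}$$

**Lemma 3.** *For $0\le u\le r$ we have $I_{r-u}F^u\delta=0$. In particular $F^r\delta=0$. If $r=m$, then $F_{ij}\delta=0$.*

*Proof.* The operator $F_{ij}$ is a vector field in $x,y$, and (2) gives $F_{ij}(y_f\Delta)=-y_f\Delta^{ij}$ for every minor $\Delta$. By the Leibniz rule, $F^ue^g$ is a linear combination of terms

$$(y_{f_1}\Delta_1)\cdots(y_{f_v}\Delta_v)\,e^g,$$

where the sizes of the minors $\Delta_1,\dots,\Delta_v$ add up to $rv+u$. By Lemma 2, the product of such a term with an $(r-u)$-minor lies in $I^{v+1}\mathbb C[y]_ve^g\subset U$. If $r=m$, there are no $(r+1)$-minors, so $F_{ij}(g)=0$. ∎

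**Proposition 4.** *Put $\theta_{p,u}(s)=(r-p)s+(m-p)(n-p)+u$ for $p,u\ge0$. Then $b$ divides $\prod_{p+u<r}\theta_{p,u}$. If $r=m$, then $b$ divides $\prod_{p<r}\theta_{p,0}$.*

*Proof.* Let $\Delta$ be a $p$-minor. The coefficient $x_{kj}x_{il}$ is symmetric in the pairs $(i,j)$ and $(k,l)$. So, by (2),

$$\sum_{i,j}\Delta_{ij}R_{ij}=\sum_{k,l}R_{kl}(\Delta)\,\partial_{kl}=\Delta E-\sum_{k,l}\Delta^{kl}\partial_{kl}.$$

We have $\sum\Delta_{ij}x_{ij}=p\Delta$. Also $[\partial_{kl},\Delta^{kl}]=\Delta$ for each of the $(m-p)(n-p)$ nonzero $\Delta^{kl}$. This gives the following identity in $D[s]$:

$$\Delta\cdot\big(E-ps+(m-p)(n-p)\big)=\sum_{i,j}\big(\Delta_{ij}F_{ij}+\partial_{ij}\circ\Delta^{ij}\big). \tag{3}$$

Let $Q_u\subset Q$ be the $D[s]$-module generated by all $F^u\delta$, and let $Q_{u,p}$ be generated by $Q_{u+1}$ and all $I_pF^u\delta$. Applying (3) to $F^u\delta$ and using (1), we get

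$$\theta_{p,u}(s)\,Q_{u,p}\subset Q_{u,p+1}.$$

Clearly $Q_{u,0}=Q_u$, and Lemma 3 gives $Q_{u,r-u}=Q_{u+1}$. Hence $\prod_{p<r-u}\theta_{p,u}$ maps $Q_u$ into $Q_{u+1}$. Finally, $\delta\in Q_0$, while Lemma 3 gives $Q_r=0$, and $Q_1=0$ if $r=m$. ∎

## 4. Existence of the roots

Put $c(s)=\prod_{u=0}^{r-1}(rs+mn+u)$.

**Proposition 5.** *If $r<m$, then $c$ divides $b$.*

*Proof.* Consider the graded $\mathbb C[s]$-module $\overline M=M/\sum\partial_{ij}M$. The image of $U$ in $\overline M$ is spanned by the images of the spaces $I^{v+1}\mathbb C[y]_ve^g$, so it lies in degrees $\ge r$.

Let $h\in S$ be a nonzero form of degree $u<r$. The element $b(s)he^g$ lies in $U$ and has degree $u$, so it vanishes in $\overline M$. By (1), so does

$$(rs+mn+u)he^g=\sum\partial_{ij}(x_{ij}he^g).$$

It therefore suffices to show that $he^g\neq0$ in $\overline M$.

The differentials of the $r$-minors span the cotangent space at the matrix $(1_m\mid0)$. Indeed, for $i\ne j$ choose a set $T\subset\{1,\dots,m\}\setminus\{i,j\}$ of size $r-1$. The minor with rows $T\cup\{i\}$ and columns $T\cup\{j\}$ has differential $\pm dx_{ij}$. The principal minors give all sums of $r$ distinct $dx_{ii}$, and these span the $dx_{ii}$ because $r<m$.

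So we can choose $mn$ of the $r$-minors with nonzero Jacobian determinant. Let $\bar y$ be the corresponding variables, and let $\bar g$ be obtained from $g$ by setting the other $y_f$ to zero. Put $K=\mathbb C(x)$, and let $D_K=\bigoplus_\alpha\partial^\alpha K$ be the ring of differential operators with rational coefficients.

The $\partial\bar g/\partial x_{ij}$ form a $K$-basis of the linear forms in $\bar y$, and

$$\partial^\alpha e^{\bar g}=\big((\partial\bar g/\partial x)^\alpha+\text{terms of lower degree in }\bar y\big)e^{\bar g}.$$

Hence $P\mapsto Pe^{\bar g}$ is a bijection $D_K\to K[\bar y]e^{\bar g}$. If $he^g$ were in $\sum\partial_{ij}M$, then setting the other $y_f$ to zero would give $h\in\sum\partial_{ij}D_K=\bigoplus_{\alpha\ne0}\partial^\alpha K$. This is false. ∎

## 5. Nonintegral roots

By Proposition 4, $b'$ has rational coefficients. Let $\ell\in\mathbb Q[s]$ be a least common multiple of $b'$ and $c$, scaled so that $\ell/c\in\mathbb Z[s]$.

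**Proposition 6.** *There is a monic $\chi\in\mathbb Z[s]$ such that $b$ divides $\chi\ell$.*

*Proof.* Let $D_{\mathbb Z}=\bigoplus\mathbb Z\,\partial^\alpha x^\beta$ be the Weyl algebra over $\mathbb Z$. It is Noetherian, since its associated graded ring is a polynomial ring over $\mathbb Z$. Let $L_0\subset Q$ be the $D_{\mathbb Z}$-module generated by the $x^\beta\delta$ with $|\beta|=r$. It contains $P\delta$ for every $P\in D_{\mathbb Z}$ of degree $r$.

Expand the relations $F^r\delta=0$ in powers of $s$. For every $\beta$ with $|\beta|=r$ we obtain

$$s^rx^\beta\delta=\sum_{j<r}s^jP_j\delta,\qquad P_j\in D_{\mathbb Z}\text{ of degree }r.$$

Thus the finitely generated $D_{\mathbb Z}$-module $L=\sum_{j<r}s^jL_0$ is stable under $s$.

Let $\eta$ range over the matrix positions. Iterating $\sum_\eta\partial_\eta x_\eta=E+mn$, with $Ex_\eta=x_\eta(E+1)$, gives

$$\sum_{\eta_1,\dots,\eta_r}\partial_{\eta_1}\cdots\partial_{\eta_r}\,x_{\eta_r}\cdots x_{\eta_1}=\prod_{u=0}^{r-1}(E+mn+u).$$

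By (1), it follows that $c(s)\delta\in L$.

Now put $w=\ell(s)\delta$. Since $\ell/c\in\mathbb Z[s]$, we have $w\in L$. Since $b'\mid\ell$, Lemma 1 gives $I_1^Nw=0$ for some $N$.

By Noetherianity, the submodule $D_{\mathbb Z}[s]w\subset L$ is generated over $D_{\mathbb Z}$ by $w,sw,\dots,s^kw$ for some $k$. These generators have degree $0$ and are killed by $I_1^N$. So the degree $0$ part of this submodule is spanned over $\mathbb Z$ by the finitely many elements

$$\partial^\alpha x^\beta s^jw,\qquad |\alpha|=|\beta|<N,\quad j\le k.$$

Its subgroup $\mathbb Z[s]w$ is therefore a finitely generated abelian group. Hence some monic $\chi\in\mathbb Z[s]$ kills $w$, and $b\mid\chi\ell$. ∎

## 6. Integral roots

**Proposition 7.** *The polynomial $b$ has at least $r$ integral roots, counted with multiplicity.*

We compare $g$ with its restriction to the fixed locus of a $\mathbb C^*$-action. The argument is suggested by the fact that hyperbolic localization [Br] commutes with nearby cycles [Ri], but it does not use those results.

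*Proof.* By definition, $b(s)e^g=Pe^g$ for an operator $P$ that lowers the $y$-degree by one. Comparing terms of $y$-degree $k$ gives $(k+1)b(k)g^k=Pg^{k+1}$ for all $k\geq0$. For the rest of this section, $s$ is an indeterminate. We have shown that

$$\tilde b(s)\,g^s=Pg^{s+1},\qquad \tilde b(s)=(s+1)b(s). \tag{4}$$

(This is one half of a theorem of Mustață [Mu].)

*Step 1: weights.* Give $x_{ij}$ weight $0$, $1$ or $2$, according to how many of $i,j$ exceed $r$. Every $r$-minor is then homogeneous. The upper left one, $f_0$, has weight $0$, and the others have positive weight. Give $y_f$ the weight opposite to that of $f$, so that $g$ has weight $0$. Give each derivative the weight opposite to that of its variable.

Denote the variables of zero, positive and negative weight by $z$, $x'$ and $y'$ respectively. Then

$$g\equiv g_0:=y_{f_0}f_0 \pmod{y'},\qquad g_0\in\mathbb C[z].$$

Let $\mathcal D$ be the Weyl algebra in all the variables, and $\mathcal D_0$ the one in $z$. Put

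$$\mathcal N=\mathbb C[x,y,s,g^{-1}]\,g^s,\qquad\mathcal N_0=\mathbb C[z,s,g_0^{-1}]\,g_0^s,$$

where $s$ and $g^s$ have weight $0$.

*Step 2: a functor taking $\mathcal N$ to $\mathcal N_0$.* The polynomial ring $A=\mathbb C[\partial_{x'},y']\subset\mathcal D$ commutes with $\mathcal D_0[s]$. Regard $\mathbb C$ as $A/(\partial_{x'},y')$, and let $d$ be the number of variables $x'$.

The $y'$ form a regular sequence on $\mathcal N$, with quotient $\mathcal N_0[x']$. So $\operatorname{Tor}^A_d(\mathbb C,\mathcal N)$ is the top Koszul homology of the $\partial_{x'}$ on $\mathcal N_0[x']$. This is their common kernel $\mathcal N_0$, and it lies in a single weight.

For any weight-graded $\mathcal D[s]$-module $\Lambda$, let $T(\Lambda)$ be the part of $\operatorname{Tor}^A_d(\mathbb C,\Lambda)$ of that weight. Then $T$ is a functor to $\mathcal D_0[s]$-modules, it commutes with direct limits, and $T(\mathcal N)=\mathcal N_0$.

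Moreover, $T$ preserves finite generation. To see this, resolve a finitely generated $\Lambda$ by graded free $\mathcal D[s]$-modules of finite rank. These are free over $A$, so they compute Tor. We have

$$\mathbb C\otimes_A\mathcal D[s]=\mathcal D_0[s]\otimes\mathbb C[x',\partial_{y'}].$$

All the $x'$ and $\partial_{y'}$ have positive weight, so each weight space of this module is finitely generated over the Noetherian ring $\mathcal D_0[s]$. Hence so is $T(\Lambda)$.

*Step 3: a functional equation for $g_0$.* For $k\in\mathbb Z$, let $G_k\subset\mathcal N_0$ be the image of $T(\mathcal D[s]g^{s+k})$. By (4),

$$\tilde b(s+k)\,G_k\subset G_{k+1}.$$

The modules $\mathcal D[s]g^{s+k}$ exhaust $\mathcal N$, so the $G_k$ exhaust $\mathcal N_0$. Also $G_0$ is finitely generated. Therefore, for some integer $a\ge0$,

$$g_0^s\in G_{-a}\qquad\text{and}\qquad G_0\subset\mathcal D_0[s]\,g_0^{s-a}.$$

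The substitution $s\mapsto s+1$ is a $\mathcal D$-linear, weight-preserving automorphism of $\mathcal N$. It induces the same substitution on $\mathcal N_0$, which thus carries $G_k$ onto $G_{k+1}$. So $G_{a+r}\subset\mathcal D_0[s]g_0^{s+r}$. Altogether, there is $P_0(s)\in\mathcal D_0[s]$ with

$$B(s)\,g_0^s=P_0(s)\,g_0^{s+r},\qquad B(s)=\prod_{k=-a}^{a+r-1}\tilde b(s+k). \tag{5}$$

*Step 4: Cayley's identity.* We finish with a standard adjointness argument from the theory of prehomogeneous vector spaces. Since $g_0=y_{f_0}f_0$, Cayley's identity gives

$$g_0(\partial)\,g_0^{k+1}=b_0(k)\,g_0^k,\qquad b_0(s)=(s+1)\prod_{j=1}^r(s+j).$$

Put $\gamma_k=b_0(0)\cdots b_0(k-1)$. For the symmetric bilinear form $\langle\varphi,\psi\rangle=(\varphi(\partial)\psi)(0)$ on $\mathbb C[z]$, each variable is adjoint to its derivative. So $\langle g_0^k,g_0^k\rangle=\gamma_k$, and $P_0$ has an adjoint $P_0^*\in\mathcal D_0[s]$.

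Write $P_0^*(s)g_0^s=h(s)g_0^{s-l}$ with $h\in\mathbb C[z,s]$ and $l\ge0$. For integers $k\ge l$, set $s=k$ in (5) and pair with $g_0^k$:

$$B(k)\gamma_k=\big\langle h(k)g_0^{k-l},\,g_0^{k+r}\big\rangle=\frac{\gamma_{k+r}}{\gamma_{l+r}}\,\big\langle h(k),\,g_0^{l+r}\big\rangle.$$

The last pairing is a polynomial in $k$. Hence $b_0(s)b_0(s+1)\cdots b_0(s+r-1)$ divides $B(s)$, and so $B$ vanishes to order at least $r+1$ at $s=-r$.

By the definition of $B$, this order is at most the number of integral roots of $\tilde b=(s+1)b$, counted with multiplicity. ∎

## 7. Proof of the theorem

Suppose $r=m$. Then $\theta_{p,0}=(m-p)(s+n-p)$, so $b$ divides $\prod_{p<m}(s+n-p)$ by Proposition 4. Proposition 7 forces equality.

Now suppose $r<m$. For each $p$, exactly one of the $r-p$ factors $\theta_{p,u}$ has an integral root, namely $-\lceil(m-p)(n-p)/(r-p)\rceil$. So the upper bound in Proposition 4 has exactly $r$ integral roots, counted with multiplicity. By Proposition 7, they all occur in $b$ with their full multiplicity. This gives the first product in the theorem.

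The remaining roots are rational by Proposition 4. Lemma 1 and Propositions 5 and 6 give

$$\operatorname{lcm}(b',c)\ \mid\ b\ \mid\ \chi\cdot\operatorname{lcm}(b',c).$$

A rational root of the monic polynomial $\chi\in\mathbb Z[s]$ is an integer. So $b$ and $\operatorname{lcm}(b',c)$ have the same nonintegral roots, with the same multiplicities.

The roots of $c$ are simple, and correspond to the labels $(0,u)$. The labels $(p,u)$ with $p\ge1$ give exactly the set $\mathcal R$ for the triple $(m-1,n-1,r-1)$. By induction on $r$, starting from $b'=1$, the nonintegral part of $b$ is $\prod_{\rho\in\mathcal R\setminus\mathbb Z}(s+\rho)$. ∎

## 8. Two consequences

Chen and Zuo deduce two further results from the theorem. The first also has a shorter proof. For fixed $\rho$, put

$$u(p)=(r-p)\rho-(m-p)(n-p)=-p^2+(m+n-\rho)p+r\rho-mn.$$

**Corollary** ([CZ, Theorem C]). *For fixed $r$, the largest multiplicity of a root, over all $m$ and $n$, is $\lfloor\sqrt{4r-1}\rfloor$.*

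*Proof.* Let $-\rho$ have multiplicity $N\ge2$. By the theorem, there are integers $0\le p_0<\dots<p_{N-1}$ with $0\le u(p_j)<r-p_j$. The function $u(p)-(p-p_0)(p_{N-1}-p)$ is affine and is nonnegative at $p_0$ and $p_{N-1}$, hence between them. Therefore

$$r>p_j+u(p_j)\ge j+j(N-1-j)=j(N-j).$$

Taking $j=\lfloor N/2\rfloor$ gives $N^2<4r$.

Conversely, let $N=\lfloor\sqrt{4r-1}\rfloor\le r$. Take $m=r+1$, $n=r(r-N+2)$ and $\rho=(r+1)(r-N+2)$. Then $u(p)=p(N-1-p)$, and each of $p=0,\dots,N-1$ gives an element of $J(\rho)$. ∎

For the second result we repeat the observation of [CZ, Lemma 7.3]. If $(m-p)(n-p)/(r-p)$ takes the same value $\rho$ at two indices $p\ne p'$, these are the two roots of $u$, so $\rho=m+n-p-p'$ is an integer. The theorem then shows that $\prod_{p<r}\theta_{p,0}$ divides $b$. The standard log resolution of $I$ has numerical data $(r-p,\,(m-p)(n-p))$ for $0\le p<r$ [Va]. So this divisibility gives the strong monodromy conjecture with multiplicities, which is [CZ, Theorem B].
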